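# Conformal types of immersed genus-one helicoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where complete minimal tori with one helicoidal end accumulate in moduli space. Their conformal types are dense in the moduli space of elliptic curves. More precisely, as the twist of the Gauss map grows, these surfaces accumulate exactly at the cusps of the gradient map of the Green function of the torus. Near a generic cusp, the number of surfaces with twist at most $R$ is asymptotic to an explicit multiple of $R^3$. In particular, every open set of tori carries infinitely many of them that contain no straight line.

**Contents.** 1. Introduction. 2. Weierstrass data on a torus. 3. Isoperiodic leaves and the cusp locus. 4. Periods at large twist. 5. Helicoids near the cusp locus.

## 1. Introduction

### 1.1. Overview via Weierstrass data

For $\tau$ in the upper half-plane $\mathbb H$, let $\Lambda=\mathbb Z+\tau\mathbb Z$, $E_\tau=\mathbb C/\Lambda$ and $E_\tau^\times=E_\tau\setminus\{0\}$. A conformal minimal immersion $X\colon E^\times_\tau\to\mathbb R^3$ is recovered from its Gauss map $g$ and its height differential $dh$ by
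$$X=\operatorname{Re}\int\Big(\tfrac12(g^{-1}-g),\ \tfrac i2(g^{-1}+g),\ 1\Big)dh .$$
A pair $(g,dh)$ defines an immersion exactly when $g\,dh$ and $g^{-1}dh$ are holomorphic without common zeros and every closed curve $\gamma$ satisfies the *period conditions*
$$\operatorname{Re}\int_\gamma dh=0,\qquad \int_\gamma g\,dh=\overline{\int_\gamma g^{-1}dh}. \tag{1.1}$$

We call $X$ a *genus-one helicoid* if $dh$ and $dg/g$ extend with double poles at the puncture and $dg/g-i\lambda\,dh$ is holomorphic there for some real $\lambda\ne0$. Such a surface is complete and proper, and its end is embedded and asymptotic to a helicoid ([HPR]; see also [BB2]). Conversely, every complete embedded minimal surface of genus one with one end has this form after a rotation [BB1, Theorem 1.1 and Corollary 1.2].

*Convention:* As in [Bob, BB2], genus-one helicoids are not assumed to be embedded. We apply a similarity so that $\lambda=1$. A *marked helicoid* is such an immersion of $E_\tau^\times$, taken up to orientation-preserving isometries of $\mathbb R^3$ that send vertical lines to vertical lines.

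At the puncture write $dg/g=(yz^{-2}+O(1))\,dz$. A marked helicoid determines $y\in\mathbb C^*$ up to sign. Its *twist* is $t=|y|/\sqrt{\operatorname{Im}\tau}$, which does not depend on the marking. Its *direction* is the real line $[y]=\mathbb Ry$, along which the horizontal sections reach the puncture.

### 1.2. Density of conformal types

Which tori carry a genus-one helicoid? The published examples that we know of are the embedded surface of [HKW, WHW, HW] and an immersed one found numerically by Bobenko [Bob]. Both live on rhombic tori and contain two straight lines. Our first result shows that rhombic tori play no special role.

**Theorem 1.1.** *The conformal types of genus-one helicoids are dense in the moduli space of elliptic curves.*

Bernstein and Breiner [BB2] asked whether every genus-one helicoid has the two orientation-reversing symmetries of the embedded example, and the question is recorded as open in [JLXY]. A generic torus has no anticonformal automorphism, so Theorem 1.1 gives a negative answer.

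### 1.3. The limit set

We can also say in which directions the helicoids accumulate. Let $\eta\colon\mathbb C\to\mathbb C$ be the $\mathbb R$-linear extension of the quasi-period map of $\Lambda$, and let $e_1,e_2,e_3$ be the values of $\wp$ at the half-periods. For $u\in\mathbb C^*$ set
$$D(u)=u^3\prod_{j=1}^3\big(\eta(u)+e_ju\big).$$
This function is homogeneous of degree six under real scalars. Let $\mathcal P=\mathbb H\times\mathbb{RP}^1$ be the space of pairs $(\tau,[u])$. The *cusp locus* is
$$\mathcal C=\{(\tau,[u])\in\mathcal P:\ D(u)\in[0,\infty)\}.$$
The name is explained in Lemma 3.2.

**Theorem 1.2.** *A point of $\mathcal P$ is the limit of the points $(\tau,[y])$ of a sequence of marked helicoids whose twists tend to infinity if and only if it belongs to $\mathcal C$. Moreover, $\mathcal C$ projects onto $\mathbb H$ with finite fibers.*

### 1.4. Counting helicoids

In §3.4 we define a relatively open and dense subset $\mathcal C^{\rm reg}\subset\mathcal C$, which is a smooth surface. Represent a direction by $u=u_1+u_2\tau$, with $u_1,u_2$ real and $|u|^2=\operatorname{Im}\tau$. Then $(u_1,u_2)$ are local coordinates on $\mathcal C^{\rm reg}$, and we set
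$$d\mu=\frac{2}{3\pi^2}\sqrt{D(u)}\ |du_1\wedge du_2| .$$

**Theorem 1.3.** *Let $F$ be a continuous function on $\mathcal P$ whose support is compact and disjoint from $\mathcal C\setminus\mathcal C^{\rm reg}$. For every sufficiently large $R_0$,*
$$\lim_{R\to\infty}\frac1{R^3}\sum_{R_0\le t\le R}F(\tau,[y])=\int_{\mathcal C^{\rm reg}}F\,d\mu .$$
*The sum runs over marked helicoids and has finitely many nonzero terms.*

**Corollary 1.4.** *Let $U\subset\mathbb H$ be open and nonempty. There is $c>0$ such that, for large $R$, at least $cR^3$ pairwise non-similar genus-one helicoids have $\tau\in U$ and twist at most $R$, contain no straight line, and have a half-turn as their only nontrivial symmetry.*

**Remark 1.5.** These results concern immersed surfaces and do not decide whether the embedded genus-one helicoid is unique. We also do not count helicoids near $\mathcal C\setminus\mathcal C^{\rm reg}$, so over a whole open set of tori we obtain only a lower bound.

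### 1.5. Discussion of related work

Hoffman, Karcher and Wei [HKW] discovered the genus-one helicoid. Embedded examples were constructed in [WHW] and [HW]. Recently Ji, Liu, Xie and Yang [JLXY] proved that the embedded example containing two orthogonal lines is unique. Their classification uses the lines to reduce to rhombic tori and to a single real equation.

Bobenko [Bob] described helicoidal Weierstrass data by Baker–Akhiezer spinors and set up the period problem for immersed surfaces. The normal form in §2 is the genus-one case of his description. Our use of the elliptic involution follows [BB2].

Faraco, Tahar and Zhang [FTZ, §§3.5 and 9.1] parametrize the isoperiodic leaves of the stratum $\Omega\mathcal M_1(1,1,-2)$ by $\tau$ and use the relative period as a translation coordinate. We use both techniques in §3, where we derive the explicit formula that we need. Descending cycles are a standard tool of the saddle-point method [Ph]. The Hessian of the Green function of a torus was studied in [LW, BE].

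### 1.6. Organization of the paper

In §2 we reduce the period conditions to one vertical equation and the reality of two periods. In §3 we relate $D$ to isoperiodic leaves and to the Green function. In §4 we estimate the periods and prove that all limits lie in $\mathcal C$. In §5 we solve the period problem near $\mathcal C^{\rm reg}$ and complete the proofs.

## 2. Weierstrass data on a torus

### 2.1. Elliptic functions

We collect some classical formulas [WW]. Put $A=\operatorname{Im}\tau$ and $\eta_1=\eta(1)$. Legendre's relation reads $\eta(u)=\eta_1u-2\pi i\operatorname{Im}(u)/A$. Define
$$\theta(z)=\sigma(z)e^{-\eta_1z^2/2},\qquad Z=\theta'/\theta,\qquad p=-Z'=\wp+\eta_1 .$$
The functions $\theta$ and $Z$ are odd, and
$$\theta(z+1)=-\theta(z),\qquad \theta(z+\tau)=-e^{-2\pi iz-\pi i\tau}\theta(z),$$
$$Z(z+1)=Z(z),\qquad Z(z+\tau)=Z(z)-2\pi i .$$
The heat equation for Jacobi's theta function gives
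$$4\pi i\,\partial_\tau Z=-\wp'-2Zp . \tag{2.1}$$
Set $p_j=e_j+\eta_1$. With a suitable numbering, as $A\to\infty$,
$$p_1=\pi^2+O(e^{-2\pi A}),\qquad p_{2,3}=\mp8\pi^2e^{\pi i\tau}+O(e^{-2\pi A}). \tag{2.2}$$

### 2.2. A normal form

**Proposition 2.1.** *The data of a genus-one helicoid on $E_\tau^\times$ have the form*
$$dh=-iy\big(\wp(z)-\wp(a)\big)dz,\qquad g=Cg_0,\qquad g_0=\frac{\theta(z-a)}{\theta(z+a)}\,e^{-yZ(z)-2\pi i\nu z},$$
*where $C\ne0$, $2a\notin\Lambda$, $\nu,n\in\mathbb Z$ and*
$$y=\nu\tau-n-2a\neq0 .$$
*Conversely, such data define a genus-one helicoid whenever they satisfy (1.1).*

*Proof.* The form $dh$ has a single pole, so it has no residue there. Since $i\,dh$ and $dg/g$ have the same principal part, $dh$ has the stated form for some $a$.

The zeros and poles of $g$ on $E_\tau^\times$ are the zeros of $dh$, with the same orders. The residue theorem for $dg/g$ shows that $g$ has as many zeros as poles. Hence $2a\notin\Lambda$, and we may assume that $g$ vanishes at $a$ and has a pole at $-a$.

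The difference between $dg/g$ and the logarithmic differential of $e^{-yZ}\theta(z-a)/\theta(z+a)$ is holomorphic on $E_\tau$. It therefore equals $-2\pi i\nu\,dz$ for some $\nu\in\mathbb C$. Periodicity under $1$ means $\nu\in\mathbb Z$, and periodicity under $\tau$ means $y+2a-\nu\tau\in\mathbb Z$.

Conversely, for such data $g\,dh$ and $g^{-1}dh$ are holomorphic on $E_\tau^\times$ and vanish only at $a$ and at $-a$, respectively. ∎

### 2.3. The period conditions

For $\gamma\in H_1(E_\tau^\times,\mathbb Z)=H_1(E_\tau,\mathbb Z)$ put $P(\gamma)=\int_\gamma g_0\,dh$.

**Proposition 2.2.** *The data of Proposition 2.1 satisfy (1.1) for some $C$ if and only if*
$$p(a)=\frac{2\pi\operatorname{Re}y}{Ay} \tag{V}$$
*and*
$$P(\gamma)\in\mathbb R\quad\text{for all }\gamma. \tag{H}$$
*If moreover $P\not\equiv0$, the triple $(\tau,y,a\bmod\Lambda)$ determines one marked helicoid. This helicoid is invariant under a half-turn, and the only other triple defining it is $(\tau,-y,-a)$.*

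*Proof.* The periods of $dh$ are $iyp(a)$ and $iy(\tau p(a)-2\pi i)$. Both are imaginary exactly when (V) holds.

The involution $z\mapsto-z$ acts by $-1$ on homology, changes the sign of $dh$, and sends $g_0$ to $1/g_0$. Hence $\int_\gamma g_0^{-1}dh=P(\gamma)$, and the second condition in (1.1) becomes $|C|^2P=\overline P$. This implies (H). Conversely, (H) gives the condition for $C=1$.

If $P\not\equiv0$, then $|C|=1$, and a rotation about the vertical axis makes $C=1$. The involution then acts as the half-turn $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$, after a translation. Rigid motions preserving the upward direction fix $(y,a)$, while those reversing it change both signs. ∎

## 3. Isoperiodic leaves and the cusp locus

### 3.1. Leaves with imaginary periods

*Convention:* After a change of basis of $\Lambda$, any direction is spanned by $u=\tau-s$ with $s\in\mathbb R$. We use $(\tau,s)$ as coordinates on $\mathcal P$, write $D$ for $D(\tau-s)$, and set $v=-1/(\tau-s)\in\mathbb H$. For fixed $s$, the function $D$ is holomorphic in $v$. A further change of basis multiplies it by a positive constant and changes $v$ by a real affine map.

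Consider
$$\varphi(z)=-uZ(z)-2\pi iz,\qquad d\varphi=\big(up-2\pi i\big)dz=\big(u\wp+\eta(u)\big)dz .$$
The periods of $d\varphi$ are $-2\pi i$ and $-2\pi is$. Thus, for fixed $s$, these forms move in an isoperiodic leaf as $\tau$ varies. Their zeros $\pm b$ are given by $up(b)=2\pi i$.

When $s=n/\nu$, we have $y=\nu u-2a$ and
$$g_0\,dh=-iy\,k(z)\,e^{\nu\varphi(z)}dz,\qquad k(z)=\big(\wp(z)-\wp(a)\big)\frac{\theta(z-a)}{\theta(z+a)}e^{2aZ(z)} . \tag{3.1}$$
Both $k$ and $e^{\nu\varphi}$ are single-valued and holomorphic on $E_\tau^\times$. Moreover,
$$k(z)k(-z)=\big(p(z)-p(a)\big)^2. \tag{3.2}$$

### 3.2. The translation structure of a leaf

Where the zeros of $d\varphi$ are simple, choose a local branch $b(\tau,s)\in\mathbb C$ and set $W=\varphi(b)$. Since $\varphi$ is odd, $2W$ is a relative period of $d\varphi$.

**Lemma 3.1.** *We have $D=-\frac14u^6\wp'(b)^2$. Where $D\ne0$,*
$$\Big(\frac{\partial W}{\partial v}\Big)^2=\frac{D}{4\pi^2}.$$

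*Proof.* For the first formula, substitute $\wp(b)=-\eta(u)/u$ into $\wp'^2=4\prod(\wp-e_j)$.

Since $\varphi'(b)=0$, equation (2.1) and $up(b)=2\pi i$ give
$$\frac{\partial W}{\partial\tau}=-Z(b)+\frac{u\wp'(b)+2Z(b)\,up(b)}{4\pi i}=\frac{u\wp'(b)}{4\pi i}.$$
Finally, $d\tau=u^2dv$. ∎

### 3.3. Cusps of the Green function

Up to a constant, the Green function of $E_\tau$ is
$$G(z)=-\frac1{2\pi}\log|\theta(z)|+\frac{(\operatorname{Im}z)^2}{2A}.$$

**Lemma 3.2.** *The pair $(\tau,[u])$ belongs to $\mathcal C$ if and only if there is $b\in E_\tau^\times$ such that $u$ lies in the kernel of the Hessian of $G$ at $b$ and $\partial_u^3G(b)=0$.*

*Proof.* We have $-4\pi G_z=Z+2\pi i\operatorname{Im}(z)/A$. Differentiating in the direction $u$ gives
$$4\pi\,\partial_uG_z=u\wp+\eta(u),\qquad 2\pi\,\partial_u^3G=\operatorname{Re}(u^3\wp').$$
So the two conditions say that $b$ is a zero of $d\varphi$ and that $u^3\wp'(b)$ is imaginary. Apply Lemma 3.1. ∎

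These are the equations for a cusp, or a more degenerate singularity, of the map $\nabla G$. Every torus has such a point.

**Lemma 3.3.** *For every $\tau$ there is a direction with $D(u)>0$, and there are at most six directions with $D(u)\in\mathbb R$.*

*Proof.* For $|u|=1$, Legendre's relation gives $D(u)=Q(u^2)$, where
$$Q(w)=\prod_{j=1}^3\Big(\frac\pi A+\Big(p_j-\frac\pi A\Big)w\Big).$$
This polynomial is nonconstant because the $p_j$ are distinct, and $Q(0)>0$. The largest real value of $Q$ on the closed unit disk is therefore positive. By the open mapping theorem it is attained on the unit circle.

On that circle, $\operatorname{Im}Q$ is a nonzero trigonometric polynomial of degree at most three, so it has at most six zeros. ∎

### 3.4. Regular points

**Definition 3.4.** A point $(\tau,s)$ is *regular* if

1. $D>0$;
2. $\partial D/\partial v\notin\mathbb R$;
3. $2\pi\operatorname{Re}(u)/(Au)\notin\{p_1,p_2,p_3\}$.

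The set of regular points is denoted by $\mathcal C^{\rm reg}$.

Condition (3) says that equation (V), with $y$ replaced by $u$, has two distinct solutions in $E_\tau$.

**Proposition 3.5.** *The set $\mathcal C^{\rm reg}$ is open and dense in $\mathcal C$. Near a point satisfying (1) and (2), the functions*
$$\xi_1=\arg D,\qquad \xi_2=\operatorname{Im}W,\qquad s$$
*are coordinates on $\mathcal P$, and $\mathcal C=\{\xi_1=0\}$.*

*Proof.* Openness is clear. For fixed $s$ we have $d\xi_1=\operatorname{Im}(D_v\,dv/D)$ and $d\xi_2=\operatorname{Im}(W_v\,dv)$. At a point satisfying (1) and (2), the numbers $D$ and $W_v$ are real and nonzero while $D_v$ is not real. So these two differentials are independent.

It remains to prove density. Fix $s$, and let $v\to0$ along the imaginary axis, so that $u\to i\infty$. By (2.2),
$$D=u^3\prod_j(up_j-2\pi i)\sim-4\pi^4u^4 . \tag{3.3}$$
In particular $D$ is nonconstant. Hence every point with $D\geq0$ is a limit of points on smooth arcs along which $D>0$ and $D_v\ne0$.

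Suppose that $D_v$ were real along such an arc. The arc would then lie in a line $\operatorname{Im}v=\ell$, and Schwarz reflection would give
$$D(v)=\overline{D(\bar v+2i\ell)}\qquad\text{for }0<\operatorname{Im}v<2\ell .$$
The right side is bounded as $v\to0$, contradicting (3.3). Thus the points satisfying (1) and (2) form a smooth surface that is dense in $\mathcal C$.

Condition (3) fails when $Ap_j-\pi=\pi\bar u/u$ for some $j$. This equation determines $[u]$ from $\tau$ and forces $|Ap_j-\pi|=\pi$. By (2.2), the last equality fails at $\tau=iA$ for large $A$, so it defines a proper real-analytic subset of $\mathbb H$. Hence (3) fails on a real-analytic set of dimension at most one, which is nowhere dense in the surface. ∎

## 4. Periods at large twist

### 4.1. Descending cycles

The periods of $d\varphi$ are imaginary, so $f=\operatorname{Re}\varphi$ is a single-valued harmonic function on $E_\tau^\times$. If $D\ne0$, its critical points are the two nondegenerate saddles $\pm b$.

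**Lemma 4.1.** *Assume $D\neq0$. For each $c=\pm b$ there is a piecewise smooth closed curve $\delta_c\subset E_\tau^\times$ that crosses $c$ once, along the curve of steepest descent, and satisfies $f<f(c)$ elsewhere. The classes of $\delta_b$ and $\delta_{-b}$ form a basis of homology.*

*Proof.* Near the puncture $\varphi$ is single-valued with a simple pole, so it is a coordinate near $\infty$. For large $K$, the sets $\{f<-K\}$ and $\{f>K\}$ are half-planes in this coordinate and are therefore connected.

Follow the two descending gradient lines from $c$. If one of them reaches the other saddle, continue along a descending line from there. The metric $|d\varphi|$ is complete and $f$ decreases at unit speed along these lines, so both enter $\{f<-K\}$. Joining them inside this set gives $\delta_c$.

Ascending lines give in the same way a closed curve $\delta^c$ on which $f>f(c)$ away from $c$. The curves $\delta_c$ and $\delta^c$ meet only at $c$, and they do so transversally. If $c'\ne c$ and $f(c')\le f(c)$, then $\delta_{c'}$ and $\delta^c$ are disjoint. The intersection matrix of the two families is thus triangular with diagonal entries $\pm1$. ∎

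### 4.2. Asymptotics of the periods

Fix $(\tau_0,s_0)$ with $D\ne0$, and fix $a_0$ with $p(a_0)=2\pi\operatorname{Re}(u)/(Au)$ at this point. Since $\operatorname{Im}u=A$ and $up(b)=2\pi i$, we have there
$$u\big(p(a_0)-p(b)\big)=\frac{2\pi\bar u}{A}\ne0. \tag{4.1}$$
By (3.2), $k(\pm b)\ne0$ for nearby parameters. Transport the classes of Lemma 4.1 to nearby tori and write $P_\pm=P(\delta_{\pm b})$. Condition (H) says that $P_+$ and $P_-$ are real.

**Proposition 4.2.** *There is a neighborhood $\mathcal U$ of $(\tau_0,s_0,a_0)$ with the following property. For integers $n$ and $\nu\gg0$ with $(\tau,n/\nu,a)\in\mathcal U$, and with $s=n/\nu$,*
$$P_\pm=-iy\sqrt{2\pi/\nu}\;e^{\pm\nu W}c_\pm\,(1+r_\pm),\qquad c_\pm^2=\mp\frac{k(\pm b)^2}{u\wp'(b)} .$$
*The functions $c_\pm$ are smooth, nowhere zero and independent of $\nu$. The errors $r_\pm$ and their first derivatives in $\tau$ and $a$ are $O(1/\nu)$, uniformly on $\mathcal U$.*

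*Proof.* For parameters near the given ones, perturb $\delta_{\pm b}$ so that it follows the curve of steepest descent through the new saddle along an arc of fixed size. By continuity we may arrange that $f\le f(\pm b)-\kappa$ on the rest of the curve, with $\kappa>0$ fixed. We may also keep its length bounded and its distance from the puncture bounded below.

On the arc use a real coordinate $x$ with $\varphi=\pm W-x^2/2$. At $x=0$,
$$(dz/dx)^2=-1/\varphi''(\pm b)=\mp1/(u\wp'(b)).$$
By (3.1), the arc contributes a Gaussian integral, which has the stated value with relative error $O(1/\nu)$. The rest of the curve contributes an exponentially small relative error.

For fixed $\nu$ and $n$, the functions $P_\pm$, $y$, $W$ and $c_\pm$ are holomorphic in $(\tau,a)$, hence so is $r_\pm$. After shrinking $\mathcal U$, Cauchy's estimates give the bounds on its derivatives. ∎

The exponential factors cancel in the product $P_+P_-$, and what remains is governed by $D$.

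**Corollary 4.3.** *If (V) also holds, then*
$$(P_+P_-)^2=\frac{16\pi^6\nu^2|u|^8}{A^4\,D}\;S(\tau,s,a,1/\nu)\,(1+r_+)^2(1+r_-)^2, \tag{4.2}$$
*where $S$ is a smooth function with $S(\tau,s,a,0)=1$.*

*Proof.* Equation (3.2) and Lemma 3.1 give
$$(c_+c_-)^2=\frac{u^4\,(p(a)-p(b))^4}{4D}.$$
Put $\varepsilon=1/\nu$. Then $y/\nu=u-2\varepsilon a$, and (V) reads
$$p(a)=\frac{2\pi\operatorname{Re}(u-2\varepsilon a)}{A\,(u-2\varepsilon a)}. \tag{4.3}$$
Substitute these three expressions into
$$(P_+P_-)^2=4\pi^2\nu^2\,(y/\nu)^4\,(c_+c_-)^2(1+r_+)^2(1+r_-)^2 .$$
At $\varepsilon=0$, the factor $u(p(a)-p(b))$ becomes $2\pi\bar u/A$, as in (4.1). This gives (4.2). ∎

### 4.3. Limits lie in the cusp locus

**Proposition 4.4.** *If a sequence of marked helicoids has $t\to\infty$ and $(\tau,[y])\to(\tau_0,s_0)$, then $(\tau_0,s_0)\in\mathcal C$.*

*Proof.* There is nothing to prove if $D(\tau_0-s_0)=0$, so assume otherwise. Choose the sign of $y$ so that $\operatorname{Im}y>0$, and choose the representatives $a$ in a bounded set.

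By (V), the values $p(a)$ converge to a finite limit. Along a subsequence, $a$ therefore converges to a point $a_0$ as in §4.2. From $y=\nu\tau-n-2a$ we get $\nu\to+\infty$ and $n/\nu\to s_0$.

The periods $P_\pm$ are real by (H) and nonzero by Proposition 4.2, so $(P_+P_-)^2>0$. Taking arguments in (4.2) and passing to the limit gives $D(\tau_0-s_0)>0$. ∎

## 5. Helicoids near the cusp locus

Fix a regular point $(\tau_0,s_0)$. We work in a small box around it in the coordinates $(\xi_1,\xi_2,s)$ of Proposition 3.5.

### 5.1. The vertical condition

At this point and at $\varepsilon=0$, equation (4.3) has exactly two solutions $\pm a_0$ in $E_{\tau_0}$. By condition (3) they are distinct and $p'(\pm a_0)\ne0$. The implicit function theorem gives two smooth solutions $a^\pm(\tau,s,\varepsilon)$ near $\pm a_0$.

Define a *sheet* to be a choice of one of these two branches together with integers $\nu\gg0$ and $n$ such that $s=n/\nu$ lies in the range of the box. On a sheet we set
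$$a=a^\pm(\tau,s,1/\nu),\qquad y=\nu\tau-n-2a .$$
The only remaining parameter is $\tau$. Condition (V) holds identically and $2a\notin\Lambda$. Moreover, with $\varrho=\sqrt A/|u|=\sqrt{\operatorname{Im}v}$,
$$t=\nu/\varrho+O(1),\qquad \operatorname{dist}([y],[u])=O(1/\nu). \tag{5.1}$$

Every marked helicoid of large twist whose point $(\tau,[y])$ lies in a smaller box belongs to exactly one sheet. Indeed, the requirement $\operatorname{Im}y>0$ removes the sign ambiguity in Proposition 2.2. Condition (V) then places a unique representative of $a$ near $a_0$ or near $-a_0$, and this representative determines $\nu$ and $n$.

### 5.2. The horizontal condition

**Proposition 5.1.** *On a sheet with $\nu$ large, each point*
$$(\xi_1,\xi_2)=(0,\pi m/\nu),\qquad m\in\mathbb Z,$$
*in a slightly smaller box corresponds to exactly one marked helicoid, which lies at distance $O(1/\nu)$ from it. Every helicoid of the sheet corresponds in this way to an integer $m$. The estimates are uniform in the sheet.*

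*Proof.* The periods $P_\pm$ do not vanish, so we may consider
$$\Psi=\Big(-\arg\,(P_+P_-)^2,\ \ \frac1\nu\arg P_+\Big).$$
For the first argument take the principal branch. For the second take the continuous branch that is $\nu\operatorname{Im}W+O(1)$.

The functions $a^\pm$ have bounded derivatives. Proposition 4.2 and Corollary 4.3 therefore give
$$\Psi(\xi_1,\xi_2)=(\xi_1,\xi_2)+O(1/\nu)$$
in the $C^1$ norm on a fixed rectangle. For large $\nu$, the map $\Psi$ is thus injective. By the contraction principle, its image contains every point of the rectangle whose distance from the boundary exceeds a fixed multiple of $1/\nu$.

The two nonzero numbers $P_\pm$ are real exactly when $P_+$ is real and $(P_+P_-)^2>0$. So (H) is equivalent to $\Psi\in\{0\}\times\frac\pi\nu\mathbb Z$. Proposition 2.2 completes the proof. ∎

### 5.3. Density and equidistribution

*Proof of Theorems 1.1 and 1.2.* Every limit lies in $\mathcal C$ by Proposition 4.4.

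Conversely, given a regular point, let $\nu\to\infty$ and choose $n,m$ so that $n/\nu$ and $\pi m/\nu$ converge to its coordinates $s$ and $\xi_2$. By Proposition 5.1 and (5.1), the corresponding helicoids converge to this point and their twists tend to infinity. The set of limits is closed, so it contains all of $\mathcal C$ by Proposition 3.5.

Lemma 3.3 shows that $\mathcal C$ projects onto $\mathbb H$ with finite fibers. This proves Theorem 1.2, and Theorem 1.1 follows. ∎

*Proof of Theorem 1.3.* By Proposition 4.4, every point outside $\mathcal C$ has a neighborhood containing no helicoid of large twist. Using a partition of unity, we may therefore assume that $F$ is supported in a small box around a regular point.

The helicoids in the box are indexed by the two branches and the integers $(\nu,n,m)$. Their coordinates are
$$(\xi_1,\xi_2,s)=(0,\pi m/\nu,n/\nu)+O(1/\nu),$$
and their twist is given by (5.1). The terms with $\nu\le\sqrt R$ contribute $O(R^{3/2})$. After dividing $(\nu,n,m)$ by $R$, the remaining terms form a Riemann sum. Since $dn\,dm=\pi^{-1}\nu^2\,ds\,d\xi_2$, its limit is
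$$2\int_{\mathcal C}F\,\Big(\int_0^{\varrho}\frac{\nu^2}{\pi}\,d\nu\Big)|ds\wedge d\xi_2|=\frac2{3\pi}\int_{\mathcal C}F\varrho^3\,|ds\wedge d\xi_2| .$$

On $\mathcal C$ the derivative $W_v$ is real, so Lemma 3.1 gives
$$|ds\wedge d\xi_2|=\frac{\sqrt{D(u)}}{2\pi}\,|ds\wedge d(\varrho^2)| .$$
The normalized vector spanning $[u]$ is $\varrho u$. Its coordinates are $(u_1,u_2)=(-s\varrho,\varrho)$, so
$$D(\varrho u)=\varrho^6D(u),\qquad |ds\wedge d(\varrho^2)|=2\,|du_1\wedge du_2| .$$
Hence $(u_1,u_2)$ are local coordinates on $\mathcal C^{\rm reg}$, and the limit equals $\int F\,d\mu$. ∎

### 5.4. Symmetries

*Proof of Corollary 1.4.* The group $\mathrm{PGL}(2,\mathbb Z)$ acts discretely on $\mathbb H$ by conformal and anticonformal maps. Shrink $U$ to a disk disjoint from its images under all nontrivial elements. By Lemma 3.3 and Proposition 3.5 there is a regular point over $U$. Theorem 1.3 then provides at least $cR^3$ marked helicoids over $U$ with twist at most $R$.

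A genus-one helicoid is proper and has an embedded end, so it is not a multiple cover of its image. A similarity between two images therefore lifts to a conformal or anticonformal bijection of the punctured tori. Over $U$, the two tori must coincide and the lift must be $z\mapsto\pm z$. Since both ends have $\lambda=1$, the similarity is an orientation-preserving isometry preserving vertical lines. Thus distinct marked helicoids over $U$ are not similar, and the only nontrivial symmetry of each is the half-turn of Proposition 2.2.

Finally, by Schwarz reflection, a straight line on the surface would give a symmetry with an anticonformal lift. No such line exists. ∎
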